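# ON CONVEX POLYHEDRA THAT TILE SPACE FACE-TO-FACE BUT NEVER PERIODICALLY

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct a convex polyhedron whose directly congruent copies tile space face-to-face, but admit no tiling with a translational symmetry. We also construct a pair of convex polyhedra with the same properties when mirror images are allowed. The tiles are Voronoi cells of twisted stacks of lattices in $\mathbb Q(\sqrt{-7})$. As an application we obtain a face-to-face monocoronal tiling of space with no translational symmetry.

## 0. Introduction

The familiar convex space-fillers, such as the cube, the rhombic dodecahedron and the truncated octahedron, all have periodic tilings. A famous exception is the biprism of Schmitt, Conway and Danzer [Dan], [Sen, §7.2]. Its copies form corrugated layers, each turned through a fixed angle from the one below. If the angle is, for instance, $\cos^{-1}\frac34$ $(\approx 41^\circ24'35'')$, no translation preserves the resulting tiling.

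The biprism has two drawbacks. First, these tilings are not face-to-face. Each layer consists of the translates of one tile by a lattice, and two such layers meeting face-to-face would have the same lattice. Second, the biprism tiles periodically as soon as its mirror image is admitted. In this paper we remove the first drawback using one convex tile, and both using two.

A "tiling" is a covering of $\mathbb R^3$ by closed polyhedra with disjoint interiors. It is "face-to-face" if any two tiles that meet do so in a common face, edge or vertex, and "non-periodic" if no nonzero translation preserves it. A "direct copy" of a polyhedron is its image under an orientation-preserving isometry. We shall prove

**Theorem 1.** There is a convex polyhedron $P$, with 15 faces, whose direct copies tile space. Every tiling by direct copies of $P$ is face-to-face and non-periodic.

**Theorem 2.** There are two convex polyhedra $X$ and $Y$, with 16 faces each, whose copies tile space. Every tiling by congruent copies of $X$ and $Y$, mirror images being allowed, is face-to-face and non-periodic.

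We know of no earlier example of either kind. The hat [SMKG] and the strongly aperiodic solid of Tsiokos [Tsi] are not convex. In the plane, Ammann's aperiodic set of three convex polygons [GS] has recently been improved to a set of two [Two], but right prisms over these polygons have tilings with a vertical period. We do not decide whether a single convex tile suffices when mirror images are allowed; see Section 5.

The idea of destroying translations by twisting layers belongs to Schmitt, Conway and Danzer. Twists that carry a lattice to a commensurable one are studied for the biprism in [Dan] and [BF], and in group theory in [LM]. Our layers differ in containing the tile in more than one orientation. This lets two layers meet face-to-face although their lattices share only a sublattice of index two. To exclude unwanted tilings we need all the relations among the dihedral angles, and for this we use the Splitting Theorem of Conway, Radin and Sadun [CRS]. In Section 4 we apply the construction to a problem studied by Frettlöh and Garber.

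## 1. Stacks of lattices and their Voronoi cells.

Let $\omega=(1+\sqrt{-7})/2$ and $\mathcal O=\mathbb Z[\omega]$. In $\mathcal O$ the number $2=\omega\bar\omega$ is a product of two non-associate primes. Put
$$K=4\omega\mathcal O,\qquad \rho=\bar\omega/\omega=-(3+\sqrt{-7})/4 .$$
Since $\rho^nK=4\omega^{1-n}\bar\omega^{\,n}\mathcal O$, unique factorization gives
$$\rho^mK\ne\rho^nK\ \text{ for } m\neq n,\qquad \bigcap_{n\in\mathbb Z}\rho^nK=\{0\}.\tag*{1)}$$

We write $[x,y]$ for the complex number $x+iy/\sqrt7$. The lattice $K$ has basis $[2,14],[8,0]$, and its only shortest vectors are $\pm[2,14]$. It meets its conjugate $\bar K=\rho K$ in the lattice $8\mathcal O$, which has basis $[8,0],[4,28]$ and index two in each. The Voronoi cell of $K$ at the origin is the hexagon
$$W:\quad |x|\le4,\quad |x+y|\le 8,\quad |3x-y|\le16.\tag*{2)}$$
Its vertices $\pm[4,4],\ \pm[-2,10],\ \pm[-4,4]$ have squared modulus $128/7<19$. Its angles are obtuse, and their tangents are rational multiples of $\sqrt7$.

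Points of space will be written $(z,h)$ with $z\in\mathbb C$ and $h\in\mathbb R$. Let $s=[1,7]$ and $S=s+K$. We use two pairs of horizontal layers of points:
$$\begin{aligned}\text{the twisted pair}&\quad (S\times\{0\})\cup(\bar S\times\{12\}),\\ \text{the plain pair}&\quad (S\times\{0\})\cup(K\times\{12\}).\end{aligned}\tag*{3)}$$
We call the points "sites". In the plain pair, either layer is displaced horizontally from the other by half a shortest lattice vector.

The twisted pair is preserved by the group $\Gamma$ generated by the translations in $8\mathcal O$ and the two half-turns
$$(z,h)\mapsto(-z,h),\qquad (z,h)\mapsto(\bar z,12-h).\tag*{4)}$$
Modulo $8\mathcal O$ this pair has four sites, lying over $\pm s$ and $\pm\bar s$. So $\Gamma$ acts simply transitively on its sites. All elements of $\Gamma$ preserve orientation.

A "stack" is a set $\bigcup_{n\in\mathbb Z}S_n\times\{12n\}$ in which layers $n$ and $n+1$ always form the image of one of the pairs 3) under a map $(z,h)\mapsto(f_n(z),h+12n)$, with $f_n$ an isometry of the plane. An image of the twisted pair is "right-handed" or "left-handed" according as $f_n$ preserves or reverses orientation. Each $S_n$ is a coset of a lattice $K_n$, and
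$$K_{n+1}=\rho K_n,\qquad \rho^{-1}K_n,\qquad\text{or}\qquad K_n\tag*{5)}$$
for a right-handed, left-handed or plain pair respectively. By 1) these cases are exclusive. Since the second half-turn in 4) turns the twisted pair upside down, any orientation-preserving isometry between twisted pairs preserves their hand, and any other reverses it.

Any coset of a rotated copy of $K$ can serve as either layer of a right-handed pair or of a plain pair. So there are stacks in which all pairs are right-handed, and stacks in which right-handed and plain pairs alternate.

Now consider the Voronoi tiling of a stack. Like every Voronoi tiling, it is face-to-face and its cells are convex. A point lying between two consecutive layers is at squared distance less than $36+19$ from a site in one of them, and at least $144$ from all other layers. So the plane through a site cuts its cell into two "half-cells", each depending on just one pair of layers. The half-cells of a pair fill a slab, which we call twisted or plain. All half-cells of one slab are congruent.

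Move the site $(s,0)$ of either pair 3) to the origin, and let $\delta$ run over the resulting horizontal positions of the upper sites. Its half-cell is
$$z\in W,\qquad 0\le h\le 6+\tfrac1{24}\Big(\min_\delta|z-\delta|^2-|z|^2\Big).\tag*{6)}$$
The upper bound lies between 5 and 7. So every cell has six vertical "walls" and is closed at each end by a "cap".

Table 1 gives the projections of the faces of the caps. To verify it, check that each listed polygon lies in $W$ and in the planar Voronoi cell of $\delta$, and that the areas add up to that of $W$. (The cell of $\delta$ is $\delta+\bar W$ for the twisted pair and $\delta+W$ for the plain pair.) A twisted cap has five faces $A,B,C,D,E$, and a plain cap has four faces $F_\pm,G_\pm$. A plain half-cell is symmetric in the vertical planes through the two axes of $W$.

We shall need some rough estimates. On any cap face, lengths and areas exceed those of their projections by a factor of at most
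$$\sqrt{1+|\delta|^2/144}\le\sqrt{200/144}<1.2.\tag*{7)}$$
Hence $A$ has area at least $76/\sqrt7>28$, while every other cap face has area less than $1.2\cdot52/\sqrt7<24$. Every wall has area at least $10\cdot 8/\sqrt7>28$. We call the cap faces other than $A$ "small".

We can now define the tiles. In a stack where right-handed and plain pairs alternate, every site belongs to one twisted pair. An orientation-preserving isometry takes this pair to the one in 3), and the site to $(s,0)$. The site's other neighboring layer then becomes $K\times\{-12\}$. Thus all cells of the stack are direct copies of one polyhedron, with $6+5+4=15$ faces. This is $P$.

In a stack where all pairs are right-handed, move any site to the origin and turn its layer about the vertical until it is $K$. There are two possibilities for the layer above, and two for the layer below. In each case they are exchanged by $z\mapsto -z$. So every cell is a direct copy of one of two polyhedra, with $6+5+5=16$ faces. These are $X$ and $Y$.

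It remains to show that these polyhedra have no unexpected tilings.

## 2. The dihedral angles and the Edge Theorem.

Our polyhedra have three kinds of edge. An "upright" lies between two walls, a "crease" between two cap faces, and a "rim edge" between a cap face and a wall.

In both pairs 3), the planar Voronoi tilings of the two layers have no edge segment in common, as one sees from Table 1. So each edge of a cap is equidistant from exactly three nearest sites: a site $t$ in one layer, and sites $u,u'$ in the other. It is a crease of the cell of $t$ and a rim edge of the other two cells. The three dihedral angles are the supplements of the angles of the triangle $tuu'$, namely
$$\pi-\beta-\beta',\qquad \frac\pi2+\beta,\qquad \frac\pi2+\beta'.\tag*{8)}$$
Here $\beta,\beta'$ are the signed angles that the altitude from $t$ makes with the two sides. If $\delta,\delta'$ are the horizontal positions of $u,u'$ relative to $t$, then
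$$\sin\beta=\frac{\delta\cdot(\delta-\delta')}{|\delta-\delta'|\sqrt{144+|\delta|^2}},\tag*{9)}$$
and similarly for $\beta'$. We call the angles 8) a "triple". Table 2 has one row for each triple, and uses the notation $\angle r=\sin^{-1}\sqrt r$ of [CRS].

Because $\Gamma$ is simply transitive, each of the twelve rim angles in the first six rows occurs exactly once on a twisted cap. In the first four rows, the cells of $t$ and $u$ share the face $A$ of the former. By its area, this must also be the face $A$ of the latter. So in these rows the rim edge with angle $\frac\pi2+\beta$ lies between a face $A$ and a wall.

Two such edges, in rows $AC$ and $AE$, have the supplementary angles $\frac\pi2\pm\angle\frac1{296}$. We call them "exceptional". No small face has an exceptional edge.

Up to sign, Table 2 contains fourteen different angles. We claim that they are linearly independent over $\mathbb Q$, modulo the span of $\pi$ and the angles of $W$. We need the following result.

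> (Splitting Theorem, [CRS, Theorem 3].) Let $\theta_1,\dots,\theta_k$ have rational squared tangents, and suppose $\sum c_j\theta_j\in\mathbb Q\pi$ with $c_j\in\mathbb Q$. Then for each square-free $d>0$, the sum of those terms with $\tan\theta_j\in\mathbb Q\sqrt d$ also lies in $\mathbb Q\pi$.

The values of $d$ are shown in Table 2, and the angles of $W$ have $d=7$, which is not among them. So it is enough to consider the tabulated angles with one fixed $d$.

For such an angle $\beta$, the number $\xi=e^{2i\beta}$ lies in $\mathbb Q(\sqrt{-d})$ and satisfies $\xi+\xi^{-1}=2-4\sin^2\beta$. At a prime ideal over an odd prime $p$, therefore, $\xi$ has nonzero valuation exactly when $p$ divides the denominator of $\sin^2\beta$. The last column of Table 2 shows that each angle has an odd prime shared by no other angle with the same $d$. So no nontrivial product of powers of these numbers $\xi$ is a root of unity. This proves the claim.

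Now suppose that some dihedral angles of $P,X,Y$, with repetitions allowed, have sum $\pi$ or $2\pi$. For each row let $c,p,q$ count the occurrences of the three angles 8), in that order. Independence gives the following.

1) In row $F_+F_-$, where the two rim angles are equal, the rim angle occurs $2c$ times.

2) In every other row $q=c$.

3) In those rows also $p=c$, except that for $AC$ and $AE$ we get only $p_{AC}-c_{AC}=p_{AE}-c_{AE}$.

If this last difference were negative, both creases $AC$ and $AE$ would occur. Together with their second rim angles they already contribute $3\pi$, which is impossible. So the collection consists of complete triples, each with sum $2\pi$, exceptional pairs, each with sum $\pi$, and upright angles.

In particular, a collection containing a crease angle is a single triple. Since upright angles lie strictly between $\pi/2$ and $\pi$, a collection with sum $\pi$ is a single exceptional pair.

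Any tiling by copies of our polyhedra is locally finite. So near all but finitely many points of a given edge, each tile containing the point looks like a wedge with that edge, or like a half-space whose boundary contains it. The wedge angles have sum $\pi$ if a half-space is present and $2\pi$ otherwise. We have proved

**Theorem 3 (The Edge Theorem).** In any tiling by congruent copies of $P$, $X$ and $Y$:

(a) at all but finitely many points of a crease exactly three tiles meet, and their angles form the triple of that crease;

(b) an edge that has a segment in the relative interior of a face of another tile is exceptional.

## 3. From faces to slabs, and the absence of periods.

Fix a tiling by congruent copies of $P,X,Y$. We allow mirror images, and we do not assume that the tiling is face-to-face. For each tile choose an isometry onto it from $P$, $X$ or $Y$, so that the tile has a site and two halves.

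We first show that every small face $\Phi$ of a tile is a whole face of another tile. Some face $\Phi'$ of another tile overlaps $\Phi$ in positive area. If the relative interior of $\Phi'$ met the boundary of $\Phi$, it would contain a segment of an edge of $\Phi$, contrary to Theorem 3(b). Since that interior is connected, $\Phi'\subseteq\Phi$. By the area estimates of Section 1, $\Phi'$ is then small too. Exchanging the roles of the two faces gives $\Phi'=\Phi$.

Next we show that each half of a tile extends to a whole slab. There are two cases.

*The twisted case.* Suppose that a half-cell $V$ of a twisted slab is half of a tile. Let $\Phi$ be its face $B$, $C$ or $D$, and let $V'$ be the half-cell of the slab across $\Phi$. We show that $V'$ is also half of a tile.

Let $e$ be the crease of $V$ between $A$ and $\Phi$. The tile across $\Phi$ has $\Phi$ as a face, and so has $e$ as an edge. By Theorem 3(a) its angle at $e$ is one of the two rim angles in the row of $e$. The first of these occurs only between a face $A$ and a wall, whereas $\Phi$ is small. So the angle is the second one, just as for $V'$.

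The half of this tile containing $\Phi$ is therefore twisted, and equals $\psi V'$ for some isometry $\psi$. The angle in question occurs at only one edge of a twisted cap, and this edge lies on only one cap face. Hence $\psi e=e$ and $\psi\Phi=\Phi$.

By Table 1, the projections of the two sides of $\Phi$ adjacent to $e$ have squared lengths
$$\tfrac87,\ \tfrac{16}7\ \text{ for } B;\qquad \tfrac{16}7,\ \tfrac{72}7\ \text{ for } C;\qquad \tfrac87,\ \tfrac{32}7\ \text{ for } D.\tag*{10)}$$
In each case the ratio of the lengths is at least $\sqrt2$, so by 7) the sides themselves are unequal. Thus $\psi$ cannot reverse $e$, and so fixes $\Phi$ pointwise. As $V'$ and $\psi V'$ lie on the same side of $\Phi$, the isometry $\psi$ is the identity, as required.

These steps reach every half-cell of the slab. Indeed, the elements of $\Gamma$ taking $(s,0)$ to its neighbors across $B,C,D$ act on the horizontal coordinate by
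$$\gamma_B(z)=8-\bar z,\qquad \gamma_C(z)=\bar z,\qquad \gamma_D(z)=\bar z+[4,28].\tag*{11)}$$
The products $\gamma_D\gamma_C$ and $\gamma_C\gamma_D$ are the translations by $[4,\pm28]$, which generate $8\mathcal O$. Also $\gamma_B\gamma_C$ is $z\mapsto 8-z$. So these three elements generate $\Gamma$.

*The plain case.* Suppose that a half-cell $V$ of a plain slab is half of a tile. By Theorem 3(a), the tile across any of its cap faces presents a plain cap, and has rim edges along the creases of that face.

Across $F_\pm$, the rim edge along the central crease of $V$ has angle $\frac\pi2+\angle\frac1{19}$. A plain cap has just two such edges, over the sides $x+y=\pm8$ of $W$, and either can be laid along the crease in two directions.

Across $G_\pm$, the matching face must by its area be one of the neighbor's two faces $G_\pm$. Its two rim edges can be laid along the two creases in two ways.

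In each case we have four placements, and they differ by the four symmetries of the plain half-cell. So they all give the same set, namely the neighboring half-cell in the slab. The steps $\pm[1,7]$ and $\pm[7,-7]$ connect all sites of the pair, since their sums of two generate $K$. So again every half-cell of the slab is half of a tile.

Now start with any slab obtained in this way. Each of its bounding planes is tiled by the hexagonal bases of half-cells. Take a tile containing one of these bases. Its other half extends to a second slab, on the other side of the plane. The bases of the second slab tile the plane in the same way, because this lattice tiling is determined by any one of its hexagons. The center of a base is interior to its tile, so two half-cells with a common base belong to the same tile. Continuing in both directions fills space, and we obtain

**Theorem 4.** Every tiling by congruent copies of $P$, $X$ and $Y$ is, after an orientation-preserving isometry, the Voronoi tiling of a stack. In particular it is face-to-face.

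Proof of Theorems 1 and 2. Tilings exist by Section 1, and by Theorem 4 every tiling comes from a stack. The proof of Theorem 4 also shows that the two pairs of layers containing the site of a tile are the images, under the isometry chosen for that tile, of the two pairs used to define $P$, $X$ or $Y$.

In a tiling by direct copies of $P$, therefore, twisted and plain pairs alternate and all the twisted ones are right-handed. By 5), the lattices $K_n$ run through all the lattices $\rho^jK_0$, each occurring in two consecutive layers.

In a tiling by congruent copies of $X$ and $Y$, all pairs are twisted. The two pairs at a direct copy are both right-handed, and the two at a mirror copy are both left-handed. So all pairs in the stack have the same hand. The lattices $K_n$ again run through all the $\rho^jK_0$, now once each.

In either case suppose that translation by $v$ preserves the tiling. The walls of a tile determine the lattice of its layer. So by 1), the translates of a tile by the multiples of $v$ lie in at most two layers, and $v$ is horizontal. It then preserves the hexagonal tiling in each plane $h=12n$, and so belongs to every $K_n$. By 1), $v=0$. ∎

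## 4. An application to monocoronal tilings.

The "corona" of a vertex in a tiling is that vertex together with the tiles containing it. A tiling by convex polytopes is "monocoronal" if all its coronas are congruent. Frettlöh and Garber [FG, Theorems 3.1 and 3.2] studied how small the translation group of such a tiling of $\mathbb R^d$ can be. Their face-to-face examples have translation groups of rank $\lceil d/2\rceil$, or $\lceil (d+1)/2\rceil$ if the coronas must be directly congruent. Their non-periodic examples are not face-to-face.

Take a stack in which right-handed and plain pairs alternate, and form its Delaunay tiling. This is a face-to-face tiling whose vertices are the sites. Each Delaunay tile at a site is the convex hull of the sites nearest to some vertex of its Voronoi cell, so the corona depends only on the site's own layer and the two adjacent layers.

In defining $P$ we saw that these three layers, with the site marked, are the same for all sites up to orientation-preserving isometry. So all coronas are directly congruent. A translation preserving the Delaunay tiling preserves the sites, hence also the tiling by $P$, and so is zero. This gives

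**Theorem 5.** There is a non-periodic face-to-face tiling of $\mathbb R^3$ by convex polyhedra in which all vertex coronas are directly congruent.

So the least possible rank in dimension three is zero, under either notion of congruence. Taking products of this tiling with itself, and with at most two tilings of the line by unit intervals, gives rank at most two in every dimension, and rank zero when 3 divides the dimension.

## 5. Mirror images and screw motions.

Like the biprism, our tiles are only weakly aperiodic. Choose $f(z)=\rho z+c$ with $f(S)=\bar S$. The stack $S_n=f^n(S)$ gives a tiling by $X$ and $Y$ that is preserved by a screw motion, and a similar construction works for $P$.

The restriction to direct copies in Theorem 1 is also necessary. The stack with $S_0=S$, $S_1=\bar S$, $S_2=\bar K$, $S_3=S+\bar s$ and $S_{n+4}=S_n+2$ has pairs that are in turn right-handed, plain, left-handed and plain. Its Voronoi cells are copies of $P$ and of its mirror image, and it has three independent periods.

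Two questions therefore remain. Is there a single convex polyhedron that tiles $\mathbb R^3$, but only non-periodically, even when mirror images are allowed? Is there one whose tilings admit no symmetry of infinite order?

## Tables

| Face | $\delta$ | $\lvert\delta\rvert^2$ | Vertices of the projection | Area $\times\sqrt7$ |
|---|---|---|---|---|
| $A$ | $[-2,0]$ | 4 | $[2,-4],[2,4],[1,7],[-1,9],[-3,7],[-4,4],[-4,-4],[-1,-7]$ | 76 |
| $B$ | $[6,0]$ | 36 | $[2,4],[2,-4],[3,-7],[4,-4],[4,4],[3,5]$ | 20 |
| $C$ | $[0,-14]$ | 28 | $[2,-4],[-1,-7],[2,-10],[3,-7]$ | 12 |
| $D$ | $[4,14]$ | 44 | $[2,4],[3,5],[1,7]$ | 2 |
| $E$ | $[-4,14]$ | 44 | $[-1,9],[-2,10],[-3,7]$ | 2 |
| $F_+$ | $[1,7]$ | 8 | $[3,-3],[4,0],[4,4],[-2,10],[-3,7],[-3,3]$ | 52 |
| $G_+$ | $[7,-7]$ | 56 | $[3,-3],[3,-7],[4,-4],[4,0]$ | 4 |

Table 1. The faces of the twisted cap ($A$ to $E$) and of the plain cap. For $F_-$ and $G_-$, negate the points given for $F_+$ and $G_+$. Heights are given by 6), and $W$ has area $112/\sqrt7$.

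| Crease | $\beta$ | $\beta'$ | $d$ | Odd primes in the denominators |
|---|---|---|---|---|
| $AB$ | $\angle\frac1{37}$ | $\angle\frac15$ | 1 | 37; 5 |
| $AC$ | $\angle\frac1{296}$ | $\angle\frac{49}{344}$ | 295 | 37; 43 |
| $AD$ | $\angle\frac9{592}$ | $\angle\frac{169}{752}$ | 583 | 37; 47 |
| $AE$ | $-\angle\frac1{296}$ | $\angle\frac{81}{376}$ | 295 | 37; 47 |
| $BC$ | $\angle\frac9{80}$ | $\angle\frac{49}{688}$ | 71 | 5; 43 |
| $BD$ | $\angle\frac1{40}$ | $\angle\frac{25}{376}$ | 39 | 5; 47 |
| $F_+F_-$ | $\angle\frac1{19}$ | $\angle\frac1{19}$ | 2 | 19; 19 |
| $FG$ (all four) | $\angle\frac1{152}$ | $\angle\frac{49}{200}$ | 151 | 19; 5 |

Table 2. The angles $\beta,\beta'$ of the triples 8). Their tangents are rational multiples of $\sqrt d$.
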